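# Weak convergence of discretization errors and Besov spaces: a short proof

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Geiss and Toivola that characterizes fractional smoothness by the weak convergence of rescaled discretization errors of stochastic integrals. One Itô isometry reduces the convergence, on the closed time interval, to the central limit theorem for independent random variables.

## 1. Introduction

Let $X$ be a Brownian motion or a geometric Brownian motion. A square-integrable pay-off can be written as

$$g(X_1)=\mathbb Eg(X_1)+\int_0^1\frac{\partial G}{\partial x}(u,X_u)\,dX_u ,$$

where $G$ is its price function. Freezing the integrand between the knots of a time-net $\tau=(t_i)_{i=0}^n$ produces the hedging error

$$C_t(\tau):=\int_0^t\frac{\partial G}{\partial x}(u,X_u)\,dX_u-\sum_{i=0}^{n-1}\frac{\partial G}{\partial x}(t_i,X_{t_i})(X_{t_{i+1}\wedge t}-X_{t_i\wedge t}).$$

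Limit theorems for such errors go back to Rootzén [12]. For irregular $g$ the integrand is singular at $t=1$, and the limit that Gobet and Temam [9] found for the binary option on equidistant nets is not square-integrable. Geiss and Toivola [7], Theorem 3.1, used nets $\tau^{n,\beta}$ that concentrate near $t=1$. They proved that $\sqrt n\,C(\tau^{n,\beta})$ converges weakly to a square-integrable martingale exactly when the pay-off has Besov smoothness $\beta$.

Their proof splits the error into three terms by a Taylor expansion. The main remainder needs a PDE computation, Gronwall's lemma and moment bounds from hypercontractivity. The leading term needs a law of large numbers for random measures and Rootzén's limit theorem. This gives convergence on $[0,T]$ for $T<1$, and a further argument reaches $T=1$.

Later results offer other routes for $T<1$. Fukasawa [4] treats general random nets on a half-open interval, by computing limits of brackets and applying a stable limit theorem for martingales. Lindberg and Rootzén [11], Theorem 2.7, reduce continuously differentiable integrands to linear ones by means of the Kurtz–Protter theory of convergence of stochastic integrals. Their reduction is the closest in spirit to ours. Both routes rest on a general limit theory and leave the singularity at $t=1$ to a separate estimate.

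The proof below uses no Taylor expansion, no limit theorem for martingales or stochastic integrals, and no separate argument at $t=1$. After the notation and the statement in Sections 2 and 3, it proceeds as follows:

- In Section 4.1 a Hermite expansion shows that the Besov condition says that the process $\Gamma_t=(\sigma^2\partial^2G/\partial x^2)(t,X_t)$ lies in a weighted $L_2$-space $\mathbb H$.
- In Section 4.2 we introduce rescaled double Itô integrals $J_n$. They are linear contractions on $\mathbb H$, so their weak convergence has to be checked for step processes only. For these it comes from sums of independent random variables.
- In Section 4.3 we show that $\sqrt n\,C(\tau^{n,\beta})=J_n(a^n)$ holds exactly, with $a^n\to\Gamma$ in $\mathbb H$. The theorem is read off in Sections 4.4 and 4.5.

Several ingredients are known. The computation in Section 4.1 is essentially that of Geiss and Hujo [6]. The $L_2$-bound behind the contraction property is a form of the estimates in [5, 6], and iterated integrals are a familiar tool for such bounds, see [8]. Extending convergence in law from a dense set by a uniform bound is a standard principle, see for example [2], Lemma 2.1. So is freezing a random weight on large blocks, see [3]. Independent Hermite functionals of the Brownian increments are used in [1] for a related error, on equidistant nets and under additional Malliavin differentiability. Our contribution is to apply the $L_2$-bound to *arbitrary* inner integrands. It then replaces the remainder estimates, the convergence of brackets and the argument at $t=1$ all at once. None of the results just mentioned is assumed below.

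## 2. Notation

Let $B=(B_t)_{t\in[0,1]}$ be a standard Brownian motion with augmented natural filtration $(\mathcal F_t)$, and let $W=(W_t)_{t\ge0}$ be a standard Brownian motion independent of $\mathcal F_1$. We consider two cases:

- $X=B$, with $\sigma(x):=1$, $\kappa:=0$ and $f:=g$;
- $X=S$, where $S_t:=e^{B_t-t/2}$, with $\sigma(x):=x$, $\kappa:=1$ and $f(x):=g(e^{x-1/2})$.

Here $g$ is a Borel function with $g(X_1)=f(B_1)\in L_2$. In both cases

$$dX_t=\sigma(X_t)\,dB_t\qquad\text{and}\qquad d\sigma(X_t)=\kappa\,\sigma(X_t)\,dB_t .\tag{1}$$

With $G(t,x):=\mathbb E(g(X_1)\mid X_t=x)$ and $t\in[0,1)$ we set

$$D_t:=\Big(\sigma\frac{\partial G}{\partial x}\Big)(t,X_t),\qquad \Gamma_t:=\Big(\sigma^2\frac{\partial^2G}{\partial x^2}\Big)(t,X_t).$$

Let $\gamma$ be the standard Gaussian measure, and let $f=\sum_{k\ge0}\alpha_kh_k$ be the expansion of $f$ in the orthonormal Hermite polynomials of $L_2(\gamma)$. For $\beta\in(0,1]$, the relation $f\in B^\beta_{2,2}(\gamma)$ means that $\sum_k(k+1)^\beta\alpha_k^2<\infty$. For $t\in[0,1)$ put

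$$\nu(t):=\frac{(1-t)^{1-\beta}}{\beta},\qquad A_\beta(t):=\frac12\int_0^t\nu(s)\Gamma_s^2\,ds,\qquad Z_\beta(t):=W_{A_\beta(t)} .$$

The same integral defines $A_\beta(1)\in[0,\infty]$.

The net $\tau^{n,\beta}$ has the knots $t_i:=\theta(i/n)$, where $\theta(x):=1-(1-x)^{1/\beta}$. For $s\in[t_i,t_{i+1})$ we write $\underline s:=t_i$ and $\overline s:=t_{i+1}$, suppressing $n$. Since $\theta'=\nu\circ\theta$ and $\nu$ is non-increasing, the mean value theorem gives

$$n(\overline s-s)\le\nu(s)\le\frac1\beta\qquad\text{and}\qquad n(t_{i+1}-t_i)=\nu(s_i)\ \text{ for some }s_i\in(t_i,t_{i+1}).\tag{2}$$

The symbol $\Longrightarrow$ denotes weak convergence as $n\to\infty$, in $C[0,1]$ unless another space is indicated. Besides basic Itô calculus and basic facts on weak convergence (see [10]), we use two classical results:

- *Kolmogorov's criterion.* Continuous processes $Y^n$ with $Y_0^n=0$ and $\mathbb E|Y^n_t-Y^n_s|^4\le c|t-s|^2$ for all $n,s,t$ are tight in $C[0,1]$.
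- *Lyapunov's theorem.* Consider a triangular array of centered random variables, independent within each row. If the row sums of the variances tend to $V$ and those of the fourth moments tend to $0$, then the row sums converge in law to $N(0,V)$.

## 3. The basic result

**Theorem 3.1 (Geiss and Toivola [7]).** *Let $\beta\in(0,1]$ and $g(X_1)\in L_2$. For every $T\in[0,1)$,*

$$(\sqrt n\,C_t(\tau^{n,\beta}))_{t\in[0,T]}\Longrightarrow(Z_\beta(t))_{t\in[0,T]}\quad\text{in }C[0,T].\tag{3}$$

*In addition, these three conditions are equivalent:*

(i) *$f\in B^\beta_{2,2}(\gamma)$.*

(ii) *$\sqrt n\,C(\tau^{n,\beta})\Longrightarrow M$ for a continuous square-integrable martingale $M=(M_t)_{t\in[0,1]}$ on some stochastic basis.*

(iii) *$\mathbb EA_\beta(1)<\infty$ and $\sqrt n\,C(\tau^{n,\beta})\Longrightarrow\widetilde Z_\beta$, where $\widetilde Z_\beta(t):=W_{A_\beta(t)\chi_{\{A_\beta(1)<\infty\}}}$ for $t\in[0,1]$.*

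The argument also shows what happens when no integrability is required of the limit. The following by-product is proved in Section 5 and is not needed for the theorem.

**Proposition 3.2.** *Let $\beta\in(0,1]$ and $g(X_1)\in L_2$. Then $\sqrt n\,C(\tau^{n,\beta})$ converges weakly in $C[0,1]$ if and only if $A_\beta(1)<\infty$ a.s. In that case the limit is $\widetilde Z_\beta$.*

## 4. Proof of Theorem 3.1

### 4.1. The Besov condition

**Lemma 4.1.**

(a) *On $[0,1)$ one has $dD_t=(\Gamma_t+\kappa D_t)\,dB_t$ and $D_t\in L_2$. Moreover, $\mathbb E\int_0^1D_t^2\,dt<\infty$.*

(b) *$\mathbb EA_\beta(T)<\infty$ for all $T<1$, and $\mathbb EA_\beta(1)<\infty$ if and only if $f\in B_{2,2}^\beta(\gamma)$.*

**Proof.** Let $p_t$ be the density of $N(0,t)$ and

$$F(t,x):=\mathbb Ef(x+B_{1-t})=\int f(y)\,\frac{p_{1-t}(y-x)}{p_1(y)}\,d\gamma(y).$$

The kernel and each of its $(t,x)$-derivatives have a bound $ce^{c|y|}$, locally uniformly on $[0,1)\times\mathbb R$. So $F$ is smooth there, it solves $\partial_tF+\frac12\partial_x^2F=0$, and each $\partial_x^jF(t,x)$ depends continuously on $f\in L_2(\gamma)$.

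We have $F(t,x)=G(t,x)$ if $X=B$, and $F(t,x)=G(t,e^{x-t/2})$ if $X=S$. Hence

$$\partial_xF(t,B_t)=D_t,\qquad\partial_x^2F(t,B_t)=\Gamma_t+\kappa D_t ,$$

and Itô's formula for $\partial_xF$ gives the equation in (a).

The polynomials $P_k(t,x):=\mathbb Eh_k(x+B_{1-t})$ have the generating function $\sum_k\lambda^kP_k(t,x)/\sqrt{k!}=e^{\lambda x-\lambda^2t/2}$. Thus $\partial_xP_k=\sqrt k\,P_{k-1}$ and $\mathbb E[P_k(t,B_t)P_l(t,B_t)]=\delta_{kl}t^k$. By the continuity in $f$, the series $F=\sum_k\alpha_kP_k$ may be differentiated termwise in $x$. Orthogonality gives, for $t<1$,

$$\mathbb ED_t^2=\sum_{k\ge0}(k+1)\alpha_{k+1}^2t^k,\qquad \mathbb E\Gamma_t^2=\sum_{k\ge0}(k+1)(k+2)\Big(\alpha_{k+2}-\frac{\kappa\,\alpha_{k+1}}{\sqrt{k+2}}\Big)^2t^k .$$

Both series are bounded on $[0,T]$ for $T<1$, and the first has integral $\sum_{k\ge1}\alpha_k^2<\infty$ over $[0,1)$. It remains to prove the equivalence in (b).

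By Stirling's formula, the beta integral $\int_0^1(1-t)^{1-\beta}t^k\,dt$ lies between two positive multiples of $(k+2)^{\beta-2}$. So $\mathbb EA_\beta(1)<\infty$ if and only if

$$\sum_{k\ge0}(k+2)^\beta\Big(\alpha_{k+2}-\frac{\kappa\,\alpha_{k+1}}{\sqrt{k+2}}\Big)^2<\infty .$$

Since $\beta\le1$, we always have $\sum_k(k+2)^{\beta-1}\alpha_{k+1}^2<\infty$. By the triangle inequality, the condition is therefore equivalent to $\sum_k(k+2)^\beta\alpha_{k+2}^2<\infty$. $\square$

### 4.2. Weak convergence of double integrals

Let $\mathbb H$ be the space of progressively measurable processes $a=(a_s)_{s\in[0,1)}$ with

$$\|a\|^2:=\mathbb E\int_0^1\nu(s)a_s^2\,ds<\infty .$$

For $a\in\mathbb H$ and $t\in[0,1]$ define, almost surely,

$$J_n(a)_t:=\sqrt n\int_0^t\Big(\int_{\underline u}^ua_s\,dB_s\Big)dB_u,\qquad J_\infty(a)_t:=W_{\frac12\int_0^t\nu(s)a_s^2\,ds}.$$

The inner integral exists for $u<1$, because $\nu\ge\nu(u)>0$ on $[0,u]$. Itô's isometry, Fubini's theorem and (2) give

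$$n\int_0^1\mathbb E\Big(\int_{\underline u}^ua_s\,dB_s\Big)^2du=\int_0^1n(\overline s-s)\,\mathbb Ea_s^2\,ds\le\|a\|^2 .$$

So $J_n(a)$ is a continuous square-integrable martingale on $[0,1]$, linear in $a$. With Doob's inequality we obtain

$$\|J_n(a)_1\|_{L_2}\le\|a\|\qquad\text{and}\qquad\mathbb E\sup_{t\le1}|J_n(a)_t|\le2\|a\| .\tag{4}$$

We begin with the constant integrand.

**Lemma 4.2.** *One has $(B,J_n(1))\Longrightarrow(B,J_\infty(1))$ in $C[0,1]^2$.*

**Proof.** We have $J_n(1)=\int_0^\cdot\psi_u^n\,dB_u$, where $\psi^n_u:=\sqrt n(B_u-B_{\underline u})$ is centered Gaussian with variance $n(u-\underline u)\le1/\beta$. Fix deterministic step functions $v,w$ and let

$$Y^n_t:=\int_0^tv\,dB+\int_0^tw\,dJ_n(1)=\int_0^t(v+w\psi^n)\,dB .$$

By the Burkholder–Davis–Gundy and Cauchy–Schwarz inequalities, for $s<t$,

$$\mathbb E|Y^n_t-Y^n_s|^4\le c\,(t-s)\int_s^t\mathbb E\big(v(u)+w(u)\psi^n_u\big)^4du\le c'(t-s)^2,\tag{5}$$

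with $c'$ independent of $n$. The choice $v=0$, $w=1$ shows that $J_n(1)$ is tight, and hence so is $(B,J_n(1))$.

The $n$ variables $Y^n_{t_{i+1}}-Y^n_{t_i}$ are centered. They are independent, since each depends only on the increments of $B$ within its own interval. By (5) and (2), their fourth moments add up to at most $c'/(\beta n)$. Their variances add up to

$$\int_0^1v^2\,du+\int_0^1w(u)^2\,n(u-\underline u)\,du\ \longrightarrow\ V:=\int_0^1v^2\,du+\frac12\int_0^1w^2\nu\,du .$$

This is convergence of Riemann sums: by (2), $\int_{t_i}^{t_{i+1}}n(u-t_i)\,du=\frac12\nu(s_i)(t_{i+1}-t_i)$, and the intervals containing a jump of $w$ contribute $O(1/n)$.

By Lyapunov's theorem, $Y_1^n$ converges in law to $N(0,V)$, which is the law of $\int_0^1v\,dB+\int_0^1w\,dJ_\infty(1)$. As $v$ and $w$ are arbitrary, the Cramér–Wold device gives the convergence of the finite-dimensional distributions. $\square$

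**Proposition 4.3.** *If $a^n\to a$ in $\mathbb H$, then $J_n(a^n)\Longrightarrow J_\infty(a)$.*

**Proof.** (a) Call a process $b$ *simple* if

$$b=\sum_{j=0}^{m-1}\xi_j(B)\,\chi_{[r_j,r_{j+1})},\qquad0=r_0<\dots<r_m=1,$$

where $\xi_j(B)$ is a bounded continuous function of finitely many $B_s$ with $s\le r_j$. Such variables are dense in $L_2(\mathcal F_{r_j})$. So, as in the construction of the Itô integral, simple processes are dense among the progressively measurable elements of $L_2(ds\otimes\mathbb P)$. They are then dense in $\mathbb H$, because $\nu$ is bounded and the truncations $a\chi_{[0,T)}\in L_2(ds\otimes\mathbb P)$ tend to $a$ in $\mathbb H$ as $T\uparrow1$.

(b) Let $b$ be simple. Define $b^n$ by keeping the $\xi_j$ and replacing each $r_j$ by the first knot $r_j^n\ge r_j$. Then $b^n\to b$ in $\mathbb H$. Since $b^n$ is constant between consecutive knots,

$$J_n(b^n)_t=\sum_j\xi_j(B)\big(J_n(1)_{t\wedge r^n_{j+1}}-J_n(1)_{t\wedge r^n_j}\big).$$

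As an element of $C[0,1]$, the right-hand side is a fixed continuous function of $(B,J_n(1),r^n_0,\dots,r^n_m)$. By Lemma 4.2 it converges weakly to

$$\sum_j\xi_j(B)\big(J_\infty(1)_{t\wedge r_{j+1}}-J_\infty(1)_{t\wedge r_j}\big),\qquad t\in[0,1].$$

Given $B$, this is a continuous centered Gaussian process with independent increments and variance $\frac12\int_0^t\nu b^2\,ds$. The same is true of $J_\infty(b)$. Hence $J_n(b^n)\Longrightarrow J_\infty(b)$.

(c) Let $\varphi:C[0,1]\to\mathbb R$ be bounded and $1$-Lipschitz. Step (b), the linearity of $J_n$ and (4) give

$$\limsup_n\big|\mathbb E\varphi(J_n(a^n))-\mathbb E\varphi(J_\infty(b))\big|\le\lim_n2\|a^n-b^n\|=2\|a-b\| .$$

Now let $b\to a$ in $\mathbb H$ along a sequence of simple processes. Then

$$\mathbb E\int_0^1\nu\,|a^2-b^2|\,ds\le\|a-b\|\,\|a+b\|\to0 .$$

As $W$ is uniformly continuous on bounded intervals, $J_\infty(b)\to J_\infty(a)$ uniformly on $[0,1]$ in probability. It follows that $\mathbb E\varphi(J_n(a^n))\to\mathbb E\varphi(J_\infty(a))$, and such $\varphi$ determine weak convergence. $\square$

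### 4.3. The error process as a double integral

Theorem 3.1 needs the next lemma only for constant $T$.

**Lemma 4.4.** *Let $T\le1$ be a stopping time with $\mathbb EA_\beta(T)<\infty$, so that $a:=\Gamma\chi_{[0,T)}\in\mathbb H$. Then there are $a^n\to a$ in $\mathbb H$ such that, a.s.,*

$$\sqrt n\,C_t(\tau^{n,\beta})=J_n(a^n)_t\qquad\text{for all }t\in[0,T].\tag{6}$$

**Proof.** By definition, $C_t(\tau^{n,\beta})=\int_0^t\Phi^n_u\,dB_u$ with

$$\Phi^n_u:=D_u-D_{\underline u}\,\frac{\sigma(X_u)}{\sigma(X_{\underline u})} .$$

The quotient is independent of $\mathcal F_{\underline u}$ and has second moment $e^{\kappa(u-\underline u)}\le e$. So Lemma 4.1(a) gives $\mathbb E\int_0^1(\Phi^n_u)^2\,du<\infty$. In particular, $R^n:=\Phi^n\chi_{[0,T)}\in\mathbb H$.

On each interval $[t_i,t_{i+1})$ the process $\Phi^n$ starts at $0$. By Lemma 4.1(a) and (1), it satisfies $d\Phi^n=(\Gamma+\kappa\Phi^n)\,dB$ there. In other words,

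$$\Phi_u^n=\int_{\underline u}^u(\Gamma_s+\kappa\Phi^n_s)\,dB_s,\qquad u\in[0,1).$$

This proves (6) with $a^n:=a+\kappa R^n$. Finally, $\nu\le1/\beta$, Itô's isometry, (6) and (4) yield

$$\sqrt{\beta n}\,\|R^n\|\le\sqrt n\,\|C_T(\tau^{n,\beta})\|_{L_2}=\|J_n(a^n)_T\|_{L_2}\le\|a^n\|\le\|a\|+\|R^n\| .$$

Hence $\|R^n\|\le\|a\|/(\sqrt{\beta n}-1)$ for $n>1/\beta$, so that $a^n\to a$. $\square$

### 4.4. Proof of (3) and of (i) ⇒ (iii)

Let $T\in[0,1]$ satisfy $\mathbb EA_\beta(T)<\infty$. Lemma 4.4 and Proposition 4.3 give

$$(\sqrt n\,C_t(\tau^{n,\beta}))_{t\in[0,T]}\Longrightarrow(W_{A_\beta(t)})_{t\in[0,T]}\quad\text{in }C[0,T].$$

By Lemma 4.1(b), every $T<1$ is admissible, which proves (3). Under (i), the value $T=1$ is admissible too, which proves (iii).

### 4.5. Proof of (iii) ⇒ (ii) ⇒ (i)

Assume (iii). Given $B$, the continuous process $\widetilde Z_\beta$ has independent centered increments. Also $\mathbb E\widetilde Z_\beta(t)^2=\mathbb EA_\beta(t)<\infty$ for all $t\in[0,1]$. So $\widetilde Z_\beta$ is a square-integrable martingale in its own filtration, and (ii) holds.

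Assume (ii). By (3), $M_T$ and $Z_\beta(T)$ have the same law for $T<1$. Therefore

$$\mathbb EA_\beta(T)=\mathbb EZ_\beta(T)^2=\mathbb EM_T^2\le\mathbb EM_1^2<\infty .$$

Monotone convergence gives $\mathbb EA_\beta(1)<\infty$, and Lemma 4.1(b) gives (i). This completes the proof of Theorem 3.1. $\square$

## 5. Proof of Proposition 3.2

Suppose that $A_\beta(1)<\infty$ a.s. For $K>0$, apply Lemma 4.4 to $T:=\inf\{t:A_\beta(t)\ge K\}\wedge1$. On $\{A_\beta(1)<K\}$ we have $T=1$, so that $\sqrt n\,C(\tau^{n,\beta})=J_n(a^n)$ and $\widetilde Z_\beta=J_\infty(a)$ on this event. For continuous $\varphi:C[0,1]\to[0,1]$, Proposition 4.3 gives

$$\limsup_n\big|\mathbb E\varphi(\sqrt n\,C(\tau^{n,\beta}))-\mathbb E\varphi(\widetilde Z_\beta)\big|\le2\,\mathbb P(A_\beta(1)\ge K).$$

The right-hand side tends to $0$ as $K\to\infty$.

Conversely, suppose that $\sqrt n\,C(\tau^{n,\beta})\Longrightarrow M$ for some continuous process $M$. Letting $T\uparrow1$ in (3), we see that $\sup_{t<1}|W_{A_\beta(t)}|$ has the law of $\sup_{t\le1}|M_t|$, so it is a.s. finite. On $\{A_\beta(1)=\infty\}$ it equals $\sup_{s\ge0}|W_s|$, which is a.s. infinite. Hence $A_\beta(1)<\infty$ a.s. $\square$
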